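\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1: }}

\begin{document}

\title[A Short Proof of Orbifold Convergence]{A Short Proof of Orbifold
Convergence for Ricci Flow with Ricci Curvature and Volume Bounded Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hallgren proved that a Ricci flow on a closed, simply connected four-manifold
converges to a $C^0$ orbifold at a finite singular time, provided its Ricci
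curvature and volume stay bounded below. We give a short proof which uses no
tangent flows, solitons or heat kernels, and which does not need simple
connectedness. The main step excludes the cones $\RR^{n-2}\times
C(\Sph^1_\beta)$, $\beta<2\pi$, as blowup limits. Scalar curvature would have
to concentrate along the edge, making the flow lose volume there, while a
comparison argument for surfaces shows that there is no volume to lose. In
every dimension, the limit space is smooth outside a closed set of codimension
at least four.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,(g_t)_{t\in[0,T)})$ be a Ricci flow on a closed connected manifold,
with $n\geq4$ and $T<\infty$. We assume throughout that there is a constant
$A<\infty$ such that, at every time,
\begin{equation}\label{eq:ric}
Rc(g_t)\geq-Ag_t,
\end{equation}
\begin{equation}\label{eq:vol}
|M|_{g_t}\geq A^{-1}.
\end{equation}
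If the Ricci curvature is also bounded above, the flow extends past $T$ by a
theorem of \v{S}e\v{s}um \cite{Ses05}. Chen and Yuan \cite{CY17} asked whether
\eqref{eq:ric} and \eqref{eq:vol} alone prevent a singularity. They proved this
in dimension three, and showed in all dimensions that the limit of the time
slices has an open regular set. In dimension four, Hallgren
\cite[Theorem 1.1]{Hal21} determined the structure of the limit when $M$ is
simply connected, in analogy with the results of Bamler--Zhang \cite{BZ17} and
Simon \cite{Sim15} for bounded scalar curvature. Our purpose is to give a short
proof of his theorem.

\begin{thm}\label{thm:main}
Let $n=4$, and assume \eqref{eq:ric},\eqref{eq:vol}. As $t\nearrow T$, the
spaces $(M,d_{g_t})$ have a Gromov--Hausdorff limit $(X,d)$, which is a $C^0$
Riemannian orbifold with finitely many singular points. Away from these points
the convergence is smooth. At a singular point $\overline{x}$ there is exactly
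one tangent cone, and it is $C(\Sph^3/\Gamma_{\overline{x}})$ for a finite
group $\Gamma_{\overline{x}}\leq O(4)$ acting freely on $\Sph^3$.
\end{thm}

The orbifold statement means that each singular point has a neighborhood
homeomorphic to $B^4/\Gamma_{\overline{x}}$, by a map which is a diffeomorphism
off the vertex, such that the metric lifted to $B^4\setminus\{0\}$ extends to a
continuous Riemannian metric on $B^4$.

\begin{rem}
Theorem \ref{thm:main} has no hypothesis on the topology of $M$. This
possibility was raised in \cite[Remark 1.2]{Hal21}.
\end{rem}

Most of the argument works in any dimension, where it gives the following.

\begin{thm}\label{thm:high}
Assume \eqref{eq:ric},\eqref{eq:vol}. The Gromov--Hausdorff limit $X$ of
$(M^n,d_{g_t})$ is smooth outside a closed set of Hausdorff dimension at most
$n-4$, and each of its tangent cones is Ricci-flat on its regular set.
\end{thm}

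Hallgren's proof goes through tangent flows, and so rests on Bamler's
compactness and structure theory \cite{Bam20a,Bam23,Bam20b}. He passes from
$\mathbb{F}$-convergence to Gromov--Hausdorff convergence by a heat kernel
lower bound, which uses the estimates of Cheeger--Jiang--Naber \cite{CJN21}. He
then extends a theorem of Ni to singular shrinking solitons, locates the base
point by a Gaussian upper bound and a separation argument, and reaches time $T$
by Perelman's pseudolocality theorem. Deng--Wang--Zhang \cite{DWZ26} have since
treated the soliton step differently, again within Bamler's theory. We know of
no other proof of the whole theorem.

None of these steps is needed here, because we study the tangent cones of $X$
directly. Apart from textbook material, we quote basic Cheeger--Colding theory,
backwards pseudolocality, and the slicing theorem of Cheeger--Naber. The first
two are also inputs to Hallgren's proof. The third concerns harmonic functions
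on a single manifold with a lower Ricci bound, and appears in \cite{Hal21} in
the proof of the $L^p$ curvature estimates. We do not treat those estimates or
the Type-I blowups studied there.

The paper is organized as follows.

In Section 2, we state the quoted results and show that limits of time slices
are smooth on their regular sets. This is Anderson's point-picking argument
\cite{And90}, as used in \cite{CY17} and \cite[Section 2]{Hal21}.

In Section 3, we exclude the cones $\RR^{n-2}\times C(\Sph^1_\beta)$, where
$\Sph^1_\beta$ is the circle of length $\beta<2\pi$. We first do so when the
scalar curvature tends to zero in $L^1$. This is the blowup argument of
\cite[Section 5]{CN15}, which was adapted to the present flows in
\cite[Section 5]{Hal21}, together with a maximal function choice of the slice
in the spirit of \cite{CCT02}. (Flows with $L^1$-small scalar curvature were
studied by Tian--Wang \cite{TW15}, and the concentration of scalar curvature in
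codimension two is studied in the recent preprint \cite{SC26}.) We then show
that the $L^1$ condition holds automatically at a slightly earlier time. Outside
a tube around the edge, the limit flow is static. The Heintze--Karcher
comparison \cite{HK78} shows that the inside of the tube had no more volume at
earlier times than it has in the cone, and the volume lost is $\iint R$. This
volume argument is the step we believe to be new.

In Section 4, we prove Theorem \ref{thm:high}. Cones are Ricci-flat by a
computation from the proof of \cite[Theorem 1.1]{Hal21}, in the style of
\cite[11.4]{Per02}, and the cone over $\RR P^2$ is excluded as in
\cite[Section 5]{CN15}. A similar succession of cone arguments appears, for
pinched Ricci curvature, in the recent preprint \cite{RP26}.

In Section 5, we deduce Theorem \ref{thm:main}. The group is unique by a
finiteness argument, as in \cite[Lemma 4.2]{Hal21}, and the orbifold charts
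come from the usual gluing of annuli \cite{Tia90,DS14}.

\section{Preliminaries}

We write $d_t$ and $B(x,t,r)$ for the distance and the balls of $g_t$, and
$|U|_g$ for volume. We pass to subsequences without changing notation.
Integrating \eqref{eq:ric} in time gives
\begin{equation}\label{eq:mono}
g_t\leq e^{2A(t-s)}g_s\qquad\text{for }s\leq t.
\end{equation}
The diameters are therefore bounded, so \eqref{eq:vol} and the Bishop--Gromov
inequality give $\kappa>0$ such that
\begin{equation}\label{eq:noncollapse}
|B(x,t,r)|_{g_t}\geq\kappa r^n\qquad\text{for all }x,t\text{ and }r\in(0,1].
\end{equation}
By \eqref{eq:mono}, the functions $e^{-At}d_t$ on $M\times M$ are
equicontinuous and nonincreasing in $t$. Hence $d_t$ converges uniformly to a
pseudometric $d_T$. Let $(X,d)$ be the associated compact metric space and
$q:M\to X$ the quotient map. Then $(M,d_t)\to(X,d)$ in the Gromov--Hausdorff
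sense, with $q$ as the approximating map.

For a given metric on $M$, the curvature scale is
\[
r_{Rm}(x):=\sup\{r>0;\ |Rm|\leq r^{-2}\text{ on }B(x,r)\}.
\]
It scales like a length, and is finite and $1$-Lipschitz unless the metric is
flat. For the metric $g_t$ we write $r_{Rm}(x,t)$.

The first result we quote was proved by Chen--Yuan \cite[Theorem 3]{CY17} under
a lower Ricci bound. It is now known without that bound
\cite[Theorem 2.47]{Bam20b}; see also \cite{HY26}. We state it for our fixed
flow.

\begin{thm}[Backwards pseudolocality]\label{thm:pseudo}
There exists $\epsilon_P\in(0,1)$ such that if $t\in[\frac T2,T)$ and
$0<r\leq\min\{1,r_{Rm}(x,t)\}$, then $|Rm|\leq(\epsilon_Pr)^{-2}$ on
$B(x,t,\epsilon_Pr)\times[t-(\epsilon_Pr)^2,t]$.
\end{thm}

For such $x,t,r$, Shi's estimates give
\begin{equation}\label{eq:shi}
|\nabla^kRm|(x,t)\leq C_kr^{-2-k}.
\end{equation}

A point of a limit space $Z$ is \emph{regular} if $\RR^n$ is a tangent cone
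there, and \emph{singular} otherwise. The regular set is denoted $\Reg(Z)$.

\begin{thm}[\cite{Col97,CC96,CC97}]\label{thm:cc}
Let $(Z,p)$ be a pointed Gromov--Hausdorff limit of complete manifolds
$(M_i^n,h_i,p_i)$ with $Rc(h_i)\geq-Ah_i$ and $|B(p_i,1)|_{h_i}\geq\kappa$.

$(i)$ The volume measures converge to the Hausdorff measure $\HH^n$ of $Z$.

$(ii)$ Each tangent cone of $Z$ is either $\RR^n$ or $\RR^k\times C(Y)$, where
$0\leq k\leq n-2$ and $Y$ is a compact length space of diameter less than
$\pi$.

$(iii)$ The points at which no tangent cone splits off $\RR^{k+1}$ form a set
of Hausdorff dimension at most $k$. In particular,
$\HH^n(Z\setminus\Reg(Z))=0$.

$(iv)$ If $Rc(h_i)\geq-o(1)h_i$ and $Z$ contains an isometric copy of $\RR^k$,
then $Z=\RR^k\times S$, and this copy is $\RR^k\times\{\sigma_0\}$ for some
$\sigma_0\in S$.
\end{thm}

In $(ii)$, the cone $C(Y)$ contains no line, so $\RR^k\times C(Y)$ contains no
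isometric copy of $\RR^{k+1}$.

A harmonic map $u:B(p,r)\to\RR^{n-2}$ is \emph{$\epsilon$-splitting} if
$|\nabla u|\leq1+\epsilon$ and the averages over $B(p,r)$ of
$|\langle\nabla u^a,\nabla u^b\rangle-\delta^{ab}|^2$ and $r^2|\nabla^2u^a|^2$
are less than $\epsilon^2$. If $Rc\geq-r^{-2}$ and $\theta\in(0,1)$, volume
comparison shows that its restriction to $B(p,\theta r)$ is
$C(n,\theta)\epsilon$-splitting.

\begin{thm}[\cite{CC96}; {\cite[Lemma 1.21, Theorem 1.23]{CN15}}]
\label{thm:slicing}
Given $\epsilon,D>0$, there exists $\delta=\delta(n,\epsilon,D)>0$ such that
the following hold on any complete $n$-manifold with $Rc\geq-\delta$.

$(i)$ If $B(p,\delta^{-1})$ is $\delta$-Gromov--Hausdorff close to a ball of
the same radius in a product $\RR^{n-2}\times S$, then $B(p,D)$ admits an
$\epsilon$-splitting map.

$(ii)$ A $\delta$-splitting map on $B(p,2D)$ is the first component of an
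$\epsilon$-Gromov--Hausdorff approximation from $B(p,D)$ to a ball in a product
$\RR^{n-2}\times S$.

$(iii)$ (Slicing) Let $u$ be $\delta$-splitting on $B(p,2)$, with $u(p)=0$.
There is a set $G\subseteq B(0,1)\cap u(B(p,1))$ with
$|B(0,1)\setminus G|<\epsilon$ such that, for every
$z\in B(p,1)\cap u^{-1}(G)$ and $r\in(0,\frac12]$, the map $L\circ u$ is
$\epsilon$-splitting on $B(z,r)$ for some $L\in GL(n-2,\RR)$.
\end{thm}

\begin{defn}
A \emph{sequence of slices} is a sequence $(M,h_i,p_i)$ with
$h_i=\lambda_i^{-2}g_{t_i}$, where $t_i\to T$ and $\lambda_i\in(0,1]$. It is a
\emph{blowup sequence} if $\lambda_i\to0$. Pointed Gromov--Hausdorff limits of
such sequences are called \emph{limits of slices} and \emph{blowup limits},
respectively.
\end{defn}

Thus $X$ is a limit of slices. By a diagonal argument, every tangent cone of a
limit of slices is a blowup limit. Along a blowup sequence we have
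$Rc(h_i)\geq-o(1)h_i$, and every ball of radius $r>0$ in a blowup limit has
measure at least $\kappa r^n$.

\begin{lem}\label{lem:reg}
Let a sequence of slices $(M,h_i,p_i)$ converge to $(Z,p)$.

$(i)$ If $\limsup r_{Rm}(p_i)\geq r>0$, then $B(p,r)$ is a smooth Riemannian
manifold, and a subsequence converges smoothly there.

$(ii)$ If $p$ is regular, then $\liminf r_{Rm}(p_i)>0$.
\end{lem}

\begin{proof}
$(i)$ This follows from \eqref{eq:noncollapse}, \eqref{eq:shi} and the
Cheeger--Gromov compactness theorem.

$(ii)$ Suppose that $r_{Rm}(p_i)\to0$ along a subsequence. After dilating by
factors which tend to infinity slowly enough, we may assume that the sequence
is a blowup sequence converging to $\RR^n$, still with $r_{Rm}(p_i)\to0$. Let
$z_i\in B(p_i,1)$ minimize
\begin{equation}\label{eq:pick}
z\mapsto\frac{r_{Rm}(z)}{1-d(p_i,z)},
\end{equation}
and set $r_i:=r_{Rm}(z_i)$, $e_i:=1-d(p_i,z_i)$. Then $r_i/e_i\to0$, and
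minimality gives $r_{Rm}\geq r_i/2$ on $B(z_i,e_i/2)$. By $(i)$, the spaces
$(M,r_i^{-2}h_i,z_i)$ subconverge smoothly to a complete manifold with
$Rc\geq0$. By volume convergence, $|B(z_i,1)|_{h_i}$ tends to the Euclidean
value. The Bishop--Gromov inequality then shows that balls about the base point
of the new limit have Euclidean volume, so this limit is $\RR^n$. But the
curvature scale of $r_i^{-2}h_i$ at $z_i$ equals $1$, which is incompatible
with smooth convergence to $\RR^n$.
\end{proof}

It follows that $\Reg(Z)$ is open and carries a smooth metric $g_Z$. Along a
subsequence, there are open sets $U_i$ exhausting $\Reg(Z)$ and embeddings
$\psi_i:U_i\to M$ such that $\psi_i(z)\to z$ locally uniformly and
$\psi_i^*h_i\to g_Z$ in $C^\infty_{loc}$. If $Z$ is a product with $\RR^k$, or
a cone, then translations, or dilations, preserve $\Reg(Z)$ and act smoothly on
it by the Myers--Steenrod theorem. So $\Reg(Z)$ is a Riemannian product, or a
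Riemannian cone away from the vertex.

\begin{lem}\label{lem:smooth}
On $q^{-1}(\Reg(X))$, the metrics $g_t$ converge in $C^\infty_{loc}$ to a
metric $g_T$, and $q$ maps this set onto $\Reg(X)$ by a Riemannian isometry.
\end{lem}

\begin{proof}
Suppose $q(x)$ is regular. Lemma \ref{lem:reg} with $\lambda_i=1$ gives $r>0$
such that $r_{Rm}(x,t)\geq3r$ for all $t$ near $T$. On the open set
$U:=\{d_T(x,\cdot)<r\}$ we then have $r_{Rm}(\cdot,t)\geq r$ for $t$ near $T$.
By \eqref{eq:shi}, $g_t$ converges smoothly on $U$ to a metric $g_T$. In
particular, paths from $x$ which leave a given neighborhood of $x$ have
$g_t$-length bounded below, uniformly in $t$. Hence $q^{-1}(q(x))=\{x\}$, and
$d_T$ agrees near $x$ with the distance of $g_T$.
\end{proof}

\section{Codimension Two Cones Do Not Occur}

We begin with the case in which the scalar curvature $R$ is small in $L^1$.

\begin{lem}\label{lem:L1}
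Let a blowup sequence $(M,h_i,p_i)$ converge to a product $\RR^{n-2}\times S$,
and suppose
\begin{equation}\label{eq:L1}
\int_{B(p_i,D)}|R|\,dh_i\to0\qquad\text{for every }D<\infty.
\end{equation}
Then the limit is $\RR^n$.
\end{lem}

\begin{proof}
\textbf{Step 1: }The lemma holds if the limit has no singular points.

In this case the convergence is smooth, so \eqref{eq:L1} shows that $S$ is a
complete flat surface. It has quadratic area growth, so it is the plane.

\medskip\noindent\textbf{Step 2: }Choose a good level set near a singular
point.

Suppose now that there is a singular point $p$. We may move the base points so
that $p_i\to p$. Theorem \ref{thm:slicing} gives $o(1)$-splitting maps
$u_i:B(p_i,2)\to\RR^{n-2}$ with $u_i(p_i)=0$, and sets $G_i$ as in part $(iii)$
for some $\epsilon_i\to0$. Let $\mu_i$ be the pushforward under $u_i$ of the
measure $|R|\,dh_i$ on $B(p_i,2)$. Its total mass $m_i$ tends to zero. By the
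Hardy--Littlewood maximal inequality, after removing from $G_i$ a set of
measure at most $C(n)\sqrt{m_i}$, we have
\begin{equation}\label{eq:max}
\mu_i(B(a,r))\leq\sqrt{m_i}\,r^{n-2}\qquad\text{for all }a\in G_i,\ r>0.
\end{equation}
For fixed $\theta\in(0,1)$, Theorem \ref{thm:slicing}$(iii)$ at scale $\theta$
shows that $u_i(B(p_i,\theta))$ covers $B(0,\theta)$ up to measure $o(1)$. So
it meets $G_i$ for large $i$. Letting $\theta\to0$ slowly, we find $w_i\to p$
with $a_i:=u_i(w_i)\in G_i$. Since $p$ is singular, $r_{Rm}(w_i)\to0$ by Lemma
\ref{lem:reg}.

\medskip\noindent\textbf{Step 3: }Blow up along the level set.

Let $z_i$ minimize \eqref{eq:pick} over $F_i:=u_i^{-1}(a_i)\cap B(p_i,1)$. The
minimum tends to zero, because $w_i\in F_i$. Set $r_i:=r_{Rm}(z_i)$ and
$\widehat h_i:=r_i^{-2}h_i$. As in Lemma \ref{lem:reg}, the curvature scale of
$\widehat h_i$ equals $1$ at $z_i$, and for each $D$ it is eventually at least
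$\frac12$ on $u_i^{-1}(a_i)\cap B_{\widehat h_i}(z_i,D)$. The blowup sequence
$(M,\widehat h_i,z_i)$ again satisfies \eqref{eq:L1}, since the gradient bound
for $u_i$ and \eqref{eq:max} give
\[
\int_{B_{\widehat h_i}(z_i,D)}|R|\,d\widehat h_i
\leq r_i^{2-n}\mu_i(B(a_i,nDr_i))\leq(nD)^{n-2}\sqrt{m_i}.
\]

Let $D_i\to\infty$ slowly, and choose $L_i$ such that $L_i\circ u_i$ is
$\epsilon_i$-splitting on $B_{h_i}(z_i,D_ir_i)$. Then
$v_i:=r_i^{-1}L_i(u_i-a_i)$ is $o(1)$-splitting on each fixed ball
$B_{\widehat h_i}(z_i,D)$. By Theorem \ref{thm:slicing}$(ii)$, the spaces
$(M,\widehat h_i,z_i)$ subconverge to a product $\RR^{n-2}\times S'$, and $v_i$
converges to the projection onto $\RR^{n-2}$. Since $v_i$ is harmonic, it
converges smoothly on the regular set. By the implicit function theorem, every
regular point $(0,\sigma)$ is therefore a limit of points of
$v_i^{-1}(0)=u_i^{-1}(a_i)$. By Lemma \ref{lem:reg}$(i)$, the whole ball of
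radius $\frac12$ about such a point is regular.

The base point is regular and $S'$ is connected, so $\RR^{n-2}\times S'$ has no
singular points. By Step 1, $(M,\widehat h_i,z_i)$ converges smoothly to
$\RR^n$. This is impossible, as the curvature scale at $z_i$ is $1$.
\end{proof}

Next we use the flow to produce slices satisfying \eqref{eq:L1}.

\begin{prop}\label{prop:edge}
If $0<\beta<2\pi$, then $Z=\RR^{n-2}\times C(\Sph^1_\beta)$ is not a blowup
limit.
\end{prop}

\begin{proof}
Suppose $Z$ is the limit of a blowup sequence with metrics
$\lambda_i^{-2}g_{t_i}$, and let $\psi_i$ be the embeddings from Section 2. Set
$g^i_s:=\lambda_i^{-2}g_{t_i+\lambda_i^2s}$ for $s\in[-1,0]$. We write points
of $Z$ as $(x,w)$, let $\rho$ be the distance from $w$ to the vertex, and set
$E:=\{\rho>\frac12\}\subseteq Z$.

\claim{1}There exists $\tau\in(0,1)$ such that $\psi_i^*g^i_s\to g_Z$ smoothly
on compact subsets of $E\times[-\tau,0]$.

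Balls of radius $\frac12$ centered in $E$ are regular and flat. So for compact
$K\subseteq E$ and large $i$, the curvature scale of $g_0^i$ is at least
$\frac14$ on $\psi_i(K)$. Take $\tau:=\epsilon_P^2/32$. By Theorem
\ref{thm:pseudo} and Shi's estimates, $\psi_i^*g^i_s$ subconverges to a Ricci
flow on $E\times[-\tau,0]$ with $Rc\geq0$ and final metric $g_Z$. Its scalar
curvature is a nonnegative supersolution of the heat equation and vanishes at
$s=0$. By the strong maximum principle it vanishes identically. Hence
$Rc\equiv0$, and the flow is constant in time. $\square$

\medskip
Fix $z_0=(0,w_0)\in E$ and set $y_i:=\psi_i(z_0)$. Given any times
$s_i\in[-\tau,0]$, the blowup sequence $(M,g^i_{s_i},y_i)$ subconverges to some
$(Z',z_0')$. By \eqref{eq:mono}, the identity maps
$(M,g^i_{s_i})\to(M,g^i_0)$ subconverge to a $1$-Lipschitz map
$\Phi:Z'\to Z$. By Claim 1, the maps $\psi_i$ subconverge to a Riemannian
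isometry $\iota$ from $E$ onto an open subset of $\Reg(Z')$. By construction,
$\Phi\circ\iota=\mathrm{id}_E$.

\claim{2}$Z'$ is a product $\RR^{n-2}\times S$. Moreover, if $D\geq1$ and
$W:=\{|x|\leq D,\ \rho\leq D\}\subseteq Z$, then $\Phi^{-1}(W)$ is compact and
$\HH^n(\Phi^{-1}(W))\leq\HH^n(W)$.

On each plane $\RR^{n-2}\times\{w\}\subseteq E$, the map $\iota$ is
$1$-Lipschitz and has a $1$-Lipschitz left inverse, so it preserves distances.
By Theorem \ref{thm:cc}$(iv)$, we can write $Z'=\RR^{n-2}\times S$ with
$\iota(x,w_0)=(x,\sigma_0)$. If $\Phi(x,\sigma)=(x',w)$, then for every
$\xi\in\RR^{n-2}$, comparison with $\Phi(\xi,\sigma_0)=(\xi,w_0)$ gives
\[
|x'-\xi|^2\leq|x-\xi|^2+d_S^2(\sigma,\sigma_0).
\]
Since $\xi$ is arbitrary, $x'=x$. Thus $\Phi$ preserves the first coordinate,
and so does $\iota$. Both maps are $1$-Lipschitz along the planes, so their
second components are constant along the planes. That is,
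$\Phi=\mathrm{id}\times\Phi'$ and $\iota=\mathrm{id}\times\iota'$.

Let $N:=S\setminus\iota'(\{\rho>1\})$, a closed set. The set
$\iota'(\{\rho\geq1\})$ is also closed, because $\Phi'$ is continuous and
$\Phi'\circ\iota'=\mathrm{id}$. So the boundary of $N$ is the smooth circle
$\gamma:=\iota'(\{\rho=1\})$. It has length $\beta$, and geodesic curvature $1$
with respect to the normal pointing into $N$.

A shortest path from $\gamma$ to a point of $N\setminus\gamma$ stays in $N$ and
leaves $\gamma$ orthogonally. At its interior points, the tangent cones of $Z'$
contain a copy of $\RR^{n-1}$, so these points are regular by Theorem
\ref{thm:cc}$(ii)$. The regular part of $S$ has Gauss curvature $K_S\geq0$.
Along the path, the Jacobian $J(\ell)$ of the normal exponential map of
$\gamma$ is positive before the endpoint, and satisfies
\[
J(0)=1,\qquad J'(0)=-1,\qquad J''=-K_SJ\leq0.
\]
Hence $J(\ell)\leq1-\ell$, and the path has length at most $1$. It follows that
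$N$ is compact, and that its regular part has area at most
\[
\beta\int_0^1(1-\ell)\,d\ell=\frac\beta2.
\]
This is exactly the area of $\{\rho\leq1\}$ in $C(\Sph^1_\beta)$. The claim
follows, because the singular set of $Z'$ has measure zero and
\[
\Phi^{-1}(W)\subseteq\{|x|\leq D\}\times
\bigl(N\cup\iota'(\{1\leq\rho\leq D\})\bigr).\quad\square
\]

\claim{3}Along a subsequence,
$\int_{-\tau}^0\int_{B_{g^i_0}(y_i,D)}|R|\,dg^i_s\,ds\to0$ for every
$D<\infty$.

We use Claim 2 with $s_i=-\tau$. Let $W_i\subseteq M$ be the preimage of $W$
under Borel Gromov--Hausdorff approximations from large balls of $(M,g^i_0)$ to
$Z$. Since $\HH^n(\partial W)=0$, volume convergence gives
$|W_i|_{g^i_0}\to\HH^n(W)$.

The sets $W_i$ lie in balls $B_i:=B_{g^i_0}(y_i,D_1)$ of a fixed radius. We
check that they are also bounded at time $-\tau$. By Claim 2, $\Phi$ is proper,
so for some $D_2$ it maps the sphere of radius $D_2$ about $z_0'$ outside
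$B(z_0,D_1+1)$. For large $i$, the connected set $B_i$ therefore misses the
$g^i_{-\tau}$-sphere of radius $D_2$ about $y_i$, and so lies inside it.

Every limit in $Z'$ of points of $W_i$ belongs to $\Phi^{-1}(W)$. Volume
convergence and Claim 2 now give
$\limsup|W_i|_{g^i_{-\tau}}\leq\HH^n(W)$. Consequently
\[
\int_{-\tau}^0\int_{W_i}R\,dg^i_s\,ds=|W_i|_{g^i_{-\tau}}-|W_i|_{g^i_0}
\leq o(1).
\]
Here $R\geq-o(1)$, and the volumes $|W_i|_{g^i_s}$ are bounded by
\eqref{eq:mono}, so the same estimate holds with $|R|$ in place of $R$. The
claim follows since $W$ can be taken arbitrarily large. $\square$

\medskip
By Claim 3, we can choose $D_i\to\infty$ and $s_i\in[-\tau,0]$ such that
$\int_{B_{g^i_0}(y_i,D_i)}|R|\,dg^i_{s_i}\to0$. By \eqref{eq:mono}, these balls
eventually contain $B_{g^i_{s_i}}(y_i,D_i/2)$, so $(M,g^i_{s_i},y_i)$ satisfies
\eqref{eq:L1}. For this choice of times, Claim 2 and Lemma \ref{lem:L1} give
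$Z'=\RR^n$. But parallel transport around a circle $\{\rho=1\}$ in the open set
$\iota(E)\subseteq Z'$ is a rotation by $2\pi-\beta$, a contradiction.
\end{proof}

\section{Tangent Cones are Ricci-Flat}

\begin{lem}\label{lem:cone}
If a blowup limit $Z$ is a metric cone, then $\Reg(Z)$ is Ricci-flat.
\end{lem}

\begin{proof}
The dilation field $V$ on $\Reg(Z)$ satisfies $\nabla V=\mathrm{Id}$. Hence
$Rm(\cdot,\cdot)V=0$ and $Rc(V,\cdot)=0$. Let $(e_a)$ be an orthonormal frame.
Differentiating the last identity gives
$(\nabla_{e_a}Rc)(V,\cdot)=-Rc(e_a,\cdot)$, and differentiating again gives
\[
(\Delta Rc)(V,V)=-2\sum_a(\nabla_{e_a}Rc)(e_a,V)=2R.
\]
By Theorem \ref{thm:pseudo} and Shi's estimates, near any regular point $g_Z$
is the final metric of a smooth limit flow $(\overline g_s)_{s\in(-\tau,0]}$
with $Rc\geq0$. Keep $V$ independent of $s$. The function
$Rc_{\overline g_s}(V,V)$ is nonnegative and vanishes at $s=0$. At that time,
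the quadratic terms in the evolution equation of $Rc$ vanish on $(V,V)$, so
\[
0\geq\partial_s|_{s=0}\,Rc_{\overline g_s}(V,V)=(\Delta Rc)(V,V)=2R.
\]
Since $Rc\geq0$, this forces $Rc=0$.
\end{proof}

\begin{prop}\label{prop:codim4}
If a tangent cone of a limit of slices contains an isometric copy of
$\RR^{n-3}$, then it is $\RR^n$.
\end{prop}

\begin{proof}
Among the non-Euclidean tangent cones of all limits of slices, choose
$Z=\RR^k\times C(Y)$, written as in Theorem \ref{thm:cc}$(ii)$, with $k$
maximal. We must show that $k\leq n-4$. The cone $Z$ is itself the limit of a
blowup sequence $(M,h_i,p_i)$. At points off the axis
$\RR^k\times\{\text{vertex}\}$, its tangent cones contain a copy of
$\RR^{k+1}$, so these points are regular by maximality. Thus $Y$ is a closed
connected Riemannian manifold of dimension $n-k-1$ and diameter less than
$\pi$.

If $k=n-2$, then $Y$ is a circle of length less than $2\pi$, contrary to
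Proposition \ref{prop:edge}.

If $k=n-3$, then Lemma \ref{lem:cone} shows that $Y$ has curvature $1$, so
$Y=\RR P^2$. Let $x$ be the coordinate on $\RR^{n-3}$, let $\rho$ be the
distance to the axis, and set $U:=\{|x|<1,\ \frac12<\rho<2\}$. For large $i$,
$\psi_i(U)$ is a nonorientable open subset of $M$. This is already a
contradiction if $M$ is orientable, and in particular if $M$ is simply
connected.

For general $M$, use a partition of unity to construct smooth maps
$(x_i,\rho_i):B(p_i,10)\to\RR^{n-3}\times\RR$ which converge uniformly to
$(x,\rho)$ and equal $(x,\rho)\circ\psi_i^{-1}$ on $\psi_i(U)$. Fix a large $i$
and a regular value $a$ of $x_i$ with $|a|<\frac12$. All points at which
$(x_i,\rho_i)=(a,1)$ lie in $\psi_i(U)$, so $\{x_i=a,\ \rho_i\leq1\}$ is a
compact three-manifold with boundary $\RR P^2$. This is impossible, since
$\chi(\RR P^2)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
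The regular set of $X$ is open and smooth by Lemma \ref{lem:reg}. Its
complement has dimension at most $n-4$ by Proposition \ref{prop:codim4} and
Theorem \ref{thm:cc}$(iii)$. The last assertion is Lemma \ref{lem:cone}.
\end{proof}

\section{The Orbifold Limit in Dimension 4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We showed in Section 2 that $(M,d_t)\to X$, and that the convergence is smooth
over $\Reg(X)$. Let $\overline{x}=q(x)$ be a singular point, and let $C(Y)$ be
a tangent cone at $\overline{x}$. Away from the vertex, every tangent cone of
$C(Y)$ contains a line, so $C(Y)$ is regular there by Proposition
\ref{prop:codim4}. By Lemma \ref{lem:cone}, $Y$ is a closed connected
three-manifold with $Rc(g_Y)=2g_Y$. It thus has constant curvature $1$, and
$Y=\Sph^3/\Gamma$ for a finite group $\Gamma\leq O(4)$ acting freely.

\claim{1}There exists $c>0$ such that
$\liminf_{t\nearrow T}r_{Rm}(y,t)\geq c\,d_T(x,y)$ whenever $0<d_T(x,y)<c$.

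If not, there are points $y_j$ with $0<\lambda_j:=d_T(x,y_j)\to0$, and times
$t_j\to T$, such that
\[
\sup|d_{t_j}-d_T|\leq\lambda_j/j,\qquad r_{Rm}(y_j,t_j)\leq\lambda_j/j.
\]
By the first inequality, $(M,\lambda_j^{-2}g_{t_j},x)$ subconverges to a
tangent cone of $X$ at $\overline{x}$, and $y_j$ subconverges to a point at
distance $1$ from the vertex. That point is regular, so the second inequality
contradicts Lemma \ref{lem:reg}$(ii)$. $\square$

\medskip
By Claim 1 and Lemma \ref{lem:reg}$(i)$, the singular points are isolated. They
form a closed subset of the compact space $X$, so there are finitely many.
Claim 1 and \eqref{eq:shi} also give
$|\nabla^kRm|\leq C_k'\,d(\overline{x},\cdot)^{-2-k}$ near $\overline{x}$.
Together with \eqref{eq:noncollapse}, this shows that convergence to any
tangent cone at $\overline{x}$ is smooth away from the vertex.

\claim{2}The tangent cone at $\overline{x}$ is unique.

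The volume bound \eqref{eq:noncollapse} bounds $|\Gamma|$, and $O(4)$ has only
finitely many conjugacy classes of subgroups of bounded order. So there are
finitely many tangent cones at $\overline{x}$. They form the limit set, as
$\lambda\searrow0$, of the path $\lambda\mapsto(X,\lambda^{-1}d,\overline{x})$.
This path is continuous and precompact in the pointed Gromov--Hausdorff
topology, so its limit set is connected, and hence is a single point. $\square$

\medskip
It remains to construct a chart at $\overline{x}$. Let $(\mathcal C,g_{\mathcal
C})$ be the tangent cone $\RR^4/\Gamma$, and set
$\Omega_j:=\{\frac14<2^j|y|<4\}\subseteq\mathcal C$. Convergence on $\Omega_j$
will always be measured after dilating by $2^j$. For large $j$, smooth
convergence to $\mathcal C$ gives embeddings $\varphi_j:\Omega_j\to\Reg(X)$,
whose images contain $\{\frac13\leq2^jd(\overline{x},\cdot)\leq3\}$, such that
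\[
\varphi_j^*g_X\to g_{\mathcal C}\text{ smoothly},\qquad
\frac{d(\overline{x},\varphi_j(y))}{|y|}\to1\text{ uniformly}.
\]
On $\{\frac25<2^j|y|<\frac75\}$, the transition maps
$\varphi_{j+1}^{-1}\circ\varphi_j$ subconverge smoothly. Each limit is an
isometric embedding which preserves $|y|$, hence the restriction of an isometry
of $\mathcal C$. After composing the maps $\varphi_j$, one after another, with
isometries of $\mathcal C$, we may therefore assume that the transition maps
converge to the identity.

Using a cutoff function and the exponential map of $\mathcal C$, choose maps
$\chi_j$ on these annuli which also converge smoothly to the identity, which
equal $\varphi_{j+1}^{-1}\circ\varphi_j$ where $2^j|y|\geq\frac45$, and which
equal the identity where $2^j|y|\leq\frac35$. The maps
$\varphi_{j+1}\circ\chi_j$ on $\{\frac12\leq2^j|y|\leq1\}$ then fit together to
give a smooth map $\varphi$ on a punctured ball in $\mathcal C$, with
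\[
|\varphi^*g_X-g_{\mathcal C}|(y)\to0,\qquad
\frac{d(\overline{x},\varphi(y))}{|y|}\to1\qquad\text{as }y\to0.
\]
Two points with the same image have nearly the same radius, and
$\varphi_j^{-1}\circ\varphi$ converges smoothly to the identity on
$\{\frac12\leq2^j|y|\leq2\}$. So after shrinking the ball, $\varphi$ is a
diffeomorphism onto a punctured neighborhood of $\overline{x}$. Setting
$\varphi(0):=\overline{x}$ extends it to a homeomorphism. The lift of
$\varphi^*g_X$ to a punctured ball in $\RR^4$ extends continuously over the
origin by the Euclidean inner product, so $\varphi$ is the required chart.
\end{proof}

\begin{thebibliography}{Bam20b}

\bibitem[And90]{And90} M.~T. Anderson, \emph{Convergence and rigidity of
manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem[Bam20a]{Bam20a} R.~H. Bamler, \emph{Entropy and heat kernel bounds on
a Ricci flow background}, arXiv:2008.07093.

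\bibitem[Bam20b]{Bam20b} R.~H. Bamler, \emph{Structure theory of non-collapsed
limits of Ricci flows}, arXiv:2009.03243.

\bibitem[Bam23]{Bam23} R.~H. Bamler, \emph{Compactness theory of the space of
super Ricci flows}, Invent. Math. 233 (2023).

\bibitem[BZ17]{BZ17} R.~H. Bamler and Q.~S. Zhang, \emph{Heat kernel and
curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319
(2017).

\bibitem[CC96]{CC96} J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci
curvature and the almost rigidity of warped products}, Ann. of Math. 144
(1996).

\bibitem[CC97]{CC97} J.~Cheeger and T.~H. Colding, \emph{On the structure of
spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[CCT02]{CCT02} J.~Cheeger, T.~H. Colding and G.~Tian, \emph{On the
singularities of spaces with bounded Ricci curvature}, Geom. Funct. Anal. 12
(2002).

\bibitem[CJN21]{CJN21} J.~Cheeger, W.~Jiang and A.~Naber, \emph{Rectifiability
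of singular sets of noncollapsed limit spaces with Ricci curvature bounded
below}, Ann. of Math. 193 (2021).

\bibitem[CN15]{CN15} J.~Cheeger and A.~Naber, \emph{Regularity of Einstein
manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).

\bibitem[CY17]{CY17} X.~Chen and F.~Yuan, \emph{A note on Ricci flow with Ricci
curvature bounded below}, J. Reine Angew. Math. 726 (2017).

\bibitem[Col97]{Col97} T.~H. Colding, \emph{Ricci curvature and volume
convergence}, Ann. of Math. 145 (1997).

\bibitem[DWZ26]{DWZ26} Y.~Deng, G.~Wang and Y.~Zhang, \emph{Ancient Ricci flows
with nonnegative Ricci curvature}, arXiv:2603.28014.

\bibitem[DS14]{DS14} S.~Donaldson and S.~Sun, \emph{Gromov--Hausdorff limits of
K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014).

\bibitem[Hal21]{Hal21} M.~Hallgren, \emph{Ricci flow with Ricci curvature and
volume bounded below}, arXiv:2104.03386.

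\bibitem[HY26]{HY26} W.~He and L.~Yan, \emph{Backward pseudolocality of
$G_2$-Laplacian flow}, arXiv:2610.38418.

\bibitem[HK78]{HK78} E.~Heintze and H.~Karcher, \emph{A general comparison
theorem with applications to volume estimates for submanifolds}, Ann. Sci.
\'Ecole Norm. Sup. 11 (1978).

\bibitem[Per02]{Per02} G.~Perelman, \emph{The entropy formula for the Ricci
flow and its geometric applications}, arXiv:math/0211159.

\bibitem[RP26]{RP26} \emph{Ricci pinching on Riemannian manifolds}, preprint,
arXiv:2612.24961.

\bibitem[SC26]{SC26} \emph{Scalar curvature distribution, collapse and mixed
tangent cones under lower Ricci bounds}, preprint, arXiv:2612.27162.

\bibitem[Ses05]{Ses05} N.~\v{S}e\v{s}um, \emph{Curvature tensor under the Ricci
flow}, Amer. J. Math. 127 (2005).

\bibitem[Sim15]{Sim15} M.~Simon, \emph{Extending four dimensional Ricci flows
with bounded scalar curvature}, arXiv:1504.02910.

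\bibitem[Tia90]{Tia90} G.~Tian, \emph{On Calabi's conjecture for complex
surfaces with positive first Chern class}, Invent. Math. 101 (1990).

\bibitem[TW15]{TW15} G.~Tian and B.~Wang, \emph{On the structure of almost
Einstein manifolds}, J. Amer. Math. Soc. 28 (2015).

\end{thebibliography}

\end{document}
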